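\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\Fg}{\mathfrak{g}}
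\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmN}{\mathrm{N}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\ICS}{\mathcal{IC}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Face}{\mathsf{Face}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cms}{/\!\!/}
\renewcommand{\setminus}{\smallsetminus}

\title{A short proof of the BPS decomposition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the BPS decomposition theorem of Hennecart and Kinjo: the cohomological PBW map of a smooth almost symmetric stack with a good moduli space is an isomorphism. We test the map at a general point of each possible support. There it is multiplication by a ratio of Euler classes, so it is injective, and its surjectivity comes down to the dimension of a nullcone in rank one. The proof uses no induction, no vanishing cycles and no previously known case of the theorem. The smallness of the good moduli space morphism, an input of the earlier proof, is obtained as a consequence.
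\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A moduli problem often has two solutions: a stack $\CU$, which remembers automorphisms, and a good moduli space $U$, which does not. When $\CU$ is smooth, the natural invariants to compare are the cohomology of $\CU$, usually of infinite dimension, and the intersection cohomology of the singular space $U$. For symmetric stacks the comparison is a closed formula, called the BPS decomposition or cohomological integrality.

The first statement of this kind was conjectured for symmetric quivers by Kontsevich and Soibelman \cite{KS11} and proved by Efimov \cite{Efi12}. Meinhardt and Reineke \cite{MR19} found the connection with intersection cohomology, and Davison and Meinhardt \cite{DM20} turned it into a PBW theorem for complexes of sheaves. Hennecart \cite{Hen24a,Hen24b} constructed decompositions for quotients by arbitrary reductive groups, without identifying the summands. Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP25} formulated the statement for general stacks in terms of intersection complexes, and proved it when the tangent spaces are almost orthogonal. Hennecart and Kinjo \cite{HK25} then settled the almost symmetric case. Theirs is the only earlier proof in this generality that we know of. For later related work, on derived categories and on induction functors, see \cite{BPT26,BH26}.

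The proof in \cite{HK25} reduces to a representation $V$ of a connected group $G$ and runs a double induction on $\dim G$ and $\dim V$, starting from the theorem for $\rmB G$. It adds the adjoint representation to $V$ and removes it again with vanishing cycles. Surjectivity comes from playing a degree bound in the style of Efimov against the smallness theorem of \cite{BDIKP25}, and injectivity from the growth of Poincar\'e series.

The purpose of this paper is to show that all of these steps can be omitted. Both sides of the BPS decomposition are semisimple complexes, so they can be compared one support at a time. At a general point of a support, at most one term of the decomposition has to be considered, namely the one given by a maximal torus of the stabilizer. On this term the PBW map is multiplication by an explicit rational function $k$. What remains is to show that a class supported on the nullcone is divisible by $k$, and this can be checked separately for each linear factor of $k$.

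\subsection{Main results}

Our hypotheses are those of \cite[\S1.2]{HK25}. The terminology of faces is recalled in Section~\ref{sec-pbw}.

\begin{definition}
A representation $V$ of a reductive group $G$ is \emph{almost symmetric} if, for a maximal torus of $G$, opposite weights occur in $V$ with the same multiplicity. A stack with a good moduli space is \emph{almost symmetric} if the stabilizer of each closed point acts on the tangent space by an almost symmetric representation.
\end{definition}

\begin{assumptions}\label{assumptions}
We consider algebraic stacks $\CU$ with the following properties.
\begin{enumerate}
 \item The diagonal of $\CU$ is affine, and there is a good moduli space $p\colon\CU\to U$.
 \item The connected components of $\CU$ are quasi-compact, and $\CU$ has quasi-compact graded points.
 \item The stack $\CU$ is almost symmetric.
 \item Every non-degenerate face of $\CU$ admits a global equivariant parameter (\S\ref{ssec-relevant}).
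\end{enumerate}
\end{assumptions}

A face $(F,\alpha)$ determines a stack $\CU_\alpha$ over $\CU$, a good moduli space $p_\alpha\colon\CU_\alpha\to U_\alpha$ and a finite morphism $g_\alpha\colon U_\alpha\to U$. For non-degenerate $\alpha$, put $\ICS^\circ_{U_\alpha}=\ICS_{U_\alpha}$ if the stabilizer of a general closed point of $\CU_\alpha$ has neutral component $\Gm^{\dim F}$, and $\ICS^\circ_{U_\alpha}=0$ if not.

\begin{theorem}[{\cite[Theorems 1.3 and 2.3]{HK25}}]\label{thm-main}
Suppose that $\CU$ is smooth and satisfies Assumptions~\ref{assumptions}. For all choices of chambers and of global equivariant parameters, the cohomological PBW map
\begin{equation}\label{eq-main}
 \Psi\colon\bigoplus_{(F,\alpha)\in\Face^{\mathrm{sp}}(\CU)}
 \bigl(g_{\alpha,*}\ICS^\circ_{U_\alpha}\otimes\rmH^*(\rmB\Gm^{\dim F})_{\vir}\otimes\sgn_\alpha\bigr)^{\Aut(\alpha)}
 \longrightarrow p_*\ICS_{\CU}
\end{equation}
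is an isomorphism of complexes of monodromic mixed Hodge modules on $U$. Here the sum has one term for each isomorphism class of special faces, and $\sgn_\alpha$ is the cotangent sign representation.
\end{theorem}

Taking global sections gives the decomposition of $\rmH^*(\CU)_{\vir}$.

\begin{remark}
We take for granted the theory of weights, the \'etale slice theorem, the basic properties of faces, and three classical results: the Hilbert--Mumford criterion, Luna's finiteness theorem and the localization formula. The general facts about stacks and weights that we need are stated in \S\ref{ssec-notation}, \S\ref{ssec-faces} and \S\ref{ssec-hall}. We use neither the decomposition theorem for good moduli space morphisms \cite{Kin24} nor the smallness theorem \cite[\S7.2]{BDIKP25}. The case of the former that we need is proved in Lemma~\ref{lem-pure}, and the latter is recovered in Corollary~\ref{cor-small}.
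\end{remark}

\begin{remark}
Several ideas in the proof come from elsewhere. The map $\Psi$ is that of \cite{BDIKP25}. The function $k$ generalizes the shuffle kernel of \cite{KS11}; it appears, with its sign character, in \cite{Hen24a}. Reading off multiplicities from the map $i^!\to i^*$ is the method of intersection forms of de Cataldo and Migliorini \cite{dCM05}; see also \cite[\S3]{JMW14}. Testing equivariant classes on subtori of codimension one goes back to Chang and Skjelbred \cite{CS74}. Dimension estimates for nullcones also underlie the smallness results of \cite{MR19,BDIKP25}, and Kiem \cite{Kie04} already used a balancing condition on slices to compare equivariant and intersection cohomology.
\end{remark}

\subsection{Notations and conventions}\label{ssec-notation}

\begin{enumerate}
 \item We work over $\BC$, with stacks locally of finite type and sheaves of $\BQ$-vector spaces. Functors are derived. A \emph{very general} point of an irreducible space is a $\BC$-point outside a countable union of proper closed subsets.
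 \item Reductive groups may be disconnected. We write $V/G$ for the quotient stack, $V\cms G$ for the affine quotient, $\Fg$ for the Lie algebra and $\rmH^*_G$ for $\rmH^*(\rmB G)$. The cocharacter lattice of a torus $T$ is $\Lambda_T$.
 \item We put $\SL=\rmH^*_{\mathrm{c}}(\BA^1)$. Intersection complexes are perverse and of weight zero, so $\ICS_{\CU}=\BQ_{\CU}\otimes\SL^{-\dim\CU/2}$ for smooth $\CU$. The cohomology of this complex is $\rmH^*(\CU)_{\vir}$.
 \item For a $\BQ$-vector space $F$, we identify $\rmH^*(\rmB\Gm^{\dim F})$ with the ring $\BQ[F]$ of polynomial functions on $F$.
 \item For a complex $E$, we write $E_x$ for the total cohomology of its stalk at $x$. Shifts and Tate twists are omitted from computations with stalks. A morphism of Hodge complexes is invertible if the underlying morphism of constructible complexes is.
 \item\label{item-weights} We use the following properties of weights \cite[\S\S4.5--4.6]{Sai90}; see \cite{Tub24} for the extension of the theory to algebraic spaces and stacks. Weights can be checked \'etale locally. A complex has weights $\leq0$ if all its stalks do. Direct image along a morphism of varieties preserves weights $\geq0$. A pure complex is the direct sum of its shifted perverse cohomologies $\pH^n$, and these are semisimple, both as Hodge modules and as perverse sheaves.
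\end{enumerate}

\section{The cohomological PBW map and its stalks}\label{sec-pbw}

This section recalls the construction of $\Psi$ and describes each ingredient on stalks. We fix a stack $\CU$ as in Theorem~\ref{thm-main}. The theorem can be proved one component at a time, so we assume that $\CU$ is connected.

\subsection{Faces and local models}\label{ssec-faces}

The following notions are from \cite{BHIK25}; see also \cite[\S2]{BDIKP25}. A \emph{face} $(F,\alpha)$ amounts to a finite-dimensional $\BQ$-vector space $F$ and a connected component $\CU_\alpha$ of $\Map(\rmB T_F,\CU)$. Here $T_F$ is a torus with $\Lambda_{T_F}\otimes\BQ=F$, which can be replaced by a finite cover without changing $\CU_\alpha$. Faces pull back along linear maps, and a morphism $(F,\alpha)\to(F',\alpha')$ is a linear map $\phi\colon F\to F'$ with $\alpha=\alpha'\circ\phi$.

A point of $\CU_\alpha$ is a point of $\CU$ with a homomorphism from $T_F$ to its stabilizer. The face is \emph{non-degenerate} if this homomorphism has finite kernel at one point, or equivalently at all points. It is \emph{special} if, in addition, no non-invertible morphism $\alpha\to\alpha'$ to a non-degenerate face induces an isomorphism $\CU_{\alpha'}\to\CU_\alpha$. There are finitely many special faces up to isomorphism, and their automorphism groups are finite \cite[\S6.2]{BHIK25}. Each $\CU_\alpha$ is smooth, connected and quasi-compact, and has a good moduli space $U_\alpha$, which is therefore irreducible.

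Let $x\in U$ be a $\BC$-point. We write $G=G_x$ for the stabilizer of the closed point of $\CU$ over $x$, and $V$ for the tangent space at that point. Choose a maximal torus $T\subset G$ and put
\[
 \Ft=\Lambda_T\otimes\BQ,\qquad W=\rmN_G(T)/\rmZ_G(T)\subset\mathrm{GL}(\Ft),\qquad \pi\colon V\to V\cms G.
\]
Then $\rmH^*_G=\BQ[\Ft]^W$. The morphism $\rmB T\to\CU$ defines a non-degenerate face $(\Ft,\alpha_x)$, and $W\subset\Aut(\alpha_x)$. For a linear map $\phi\colon F\to\Ft$, let $V^\phi\subset V$ and $L_\phi\subset G$ be the fixed subspace and the centralizer of the subtorus corresponding to $\phi(F)$. We need three standard facts.
\begin{enumerate}
 \item[(L1)] The pointed spaces $(U,x)$ and $(V\cms G,0)$ have a common \'etale neighbourhood, over which $\CU$ and $V/G$ become isomorphic \cite[Theorems 1.2 and 4.12]{AHR20}. We use it to identify small analytic neighbourhoods of $x$ and of $0$.
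 \item[(L2)] The stacks $\Map(\rmB T_F,-)$ and $\Map(\BA^1/\Gm,-)$ commute with base change on the good moduli space. For $V/G$, the components of the first are the stacks $V^\phi/L_\phi$, indexed by homomorphisms $\phi\colon T_F\to T$ modulo $W$. The components of the second are the stacks $V^{\lambda\geq0}/P_\lambda$, indexed by $\lambda\in\Lambda_T$ modulo $W$, where $V^{\lambda\geq0}$ and $P_\lambda$ are the attracting sets of $\lambda$ in $V$ and $G$ \cite[\S1.3 and Theorem 1.4.8]{HL14}.
 \item[(L3)] The morphism $V^\phi\cms L_\phi\to V\cms G$ is finite \cite{Lun75}. Its fibre over $0$ is stable under dilations, so it consists of $0$ alone.
\end{enumerate}
The origin of $V^\phi/L_\phi$ lies in $\CU_\alpha$ exactly when $\alpha=\alpha_x\circ\phi$. It follows that $g_\alpha$ is finite and that
\begin{equation}\label{eq-fibre}
 g_\alpha^{-1}(x)=W\backslash\Hom(\alpha,\alpha_x),
\end{equation}
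with $\Aut(\alpha)$ acting by precomposition. The local model of $\CU_\alpha$ at the point $[\phi]$ of this fibre is $V^\phi/L_\phi$.

\subsection{Purity}

The next lemma is a special case of \cite[Theorem 1.1]{Kin24}. For the constant sheaf, the familiar argument by contraction is enough.

\begin{lemma}\label{lem-pure}
We have $(p_*\BQ_{\CU})_x=\rmH^*_G$ and $(p_{\alpha,*}\BQ_{\CU_\alpha})_{[\phi]}=\rmH^*_{L_\phi}$. The complexes $p_*\BQ_{\CU}$ and $p_{\alpha,*}\BQ_{\CU_\alpha}$ are pure.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_m$ be homogeneous generators of $\BC[V]^G$ of positive degree. The sets $\{|q_1|,\dots,|q_m|<\varepsilon\}\subset V$ are the preimages of a basis of neighbourhoods of $0\in V\cms G$, and dilations contract them equivariantly to the origin. So the restriction $\rmH^*_G=\rmH^*(V/G)\to(p_*\BQ_{\CU})_x$ is an isomorphism. Since $\rmH^*_G$ is pure and $x$ is arbitrary, $p_*\BQ_{\CU}$ has weights $\leq0$.

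In any bounded range of degrees, the direct image of $\BQ_{V/G}$ on $V\cms G$ agrees with that of the constant sheaf on a smooth variety $(V\times R)/G$. Here $R$ is a suitable open subset of a representation, with free action and with complement of large codimension. Hence $p_*\BQ_{\CU}$ has weights $\geq0$. The same argument applies to $\CU_\alpha$ and its local models.
\end{proof}

\subsection{Relevant faces and equivariant parameters}\label{ssec-relevant}

Let $(F,\alpha)$ be non-degenerate. All stabilizers of $\CU_\alpha$ then contain a torus of dimension $\dim F$. Let $U_\alpha^\circ\subset U_\alpha$ be the set of points over which the closed point has a stabilizer of dimension exactly $\dim F$. It is open, because in a local model every stabilizer is a subgroup of the stabilizer of the origin. We call $\alpha$ \emph{relevant} if $U_\alpha^\circ$ is non-empty, that is, if $\ICS^\circ_{U_\alpha}\neq0$.

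A relevant face is special. Indeed, a non-invertible morphism $\alpha\to\alpha'$ of non-degenerate faces raises the dimension, so all stabilizers of $\CU_{\alpha'}$ have dimension greater than $\dim F$. Thus the sum in \eqref{eq-main} can be taken over the relevant faces.

In \eqref{eq-fibre}, the map $\phi$ is injective and $T\subset L_\phi$. Since $\rmZ_G(T)$ has neutral component $T$, we get
\begin{equation}\label{eq-bijective}
 [\phi]\in U_\alpha^\circ\quad\Longleftrightarrow\quad\phi\colon\alpha\to\alpha_x\text{ is an isomorphism}.
\end{equation}
In particular, $\alpha_x$ is always relevant. At such a point the local model of $\CU_\alpha$ is $V^T/\rmZ_G(T)$. So $\dim\CU_\alpha=\dim U_\alpha-\dim F$, and the stalk of $p_{\alpha,*}\BQ_{\CU_\alpha}$ is $\BQ[\Ft]$.

A \emph{global equivariant parameter} for $\alpha$ is a family of line bundles $\CL_i$ on $\CU_\alpha$ whose $T_F$-weights form a basis of $F^\vee$. Sending the weight of $\CL_i$ to $c_1(\CL_i)$ defines a ring homomorphism $\BQ[F]\to\rmH^*(\CU_\alpha)$. Its germ at $[\phi]\in U_\alpha^\circ$ is the isomorphism
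\begin{equation}\label{eq-parameter}
 \BQ[F]\longrightarrow\BQ[\Ft],\qquad f\longmapsto f\circ\phi^{-1}.
\end{equation}
Therefore $p_{\alpha,*}\BQ_{\CU_\alpha}$ restricts on $U_\alpha^\circ$ to the constant complex with fibre $\BQ[F]$.

Let $\alpha$ be relevant. By purity and the preceding sentence, the part of $p_{\alpha,*}\ICS_{\CU_\alpha}$ with full support and perverse degree $\dim F$ is $\ICS_{U_\alpha}\otimes\SL^{\dim F/2}$, and it is a direct summand. So there is a morphism
\begin{equation}\label{eq-iota}
 \iota_\alpha\colon\ICS_{U_\alpha}\otimes\SL^{\dim F/2}\longrightarrow p_{\alpha,*}\ICS_{\CU_\alpha}
\end{equation}
which is, up to twist, the unit $\BQ\to p_{\alpha,*}\BQ_{\CU_\alpha}$ over the smooth locus of $U_\alpha^\circ$. We fix any such morphism. It will turn out to be unique, and equal to the one used in \cite{HK25} (Corollary~\ref{cor-small}). Multiplying $\iota_\alpha$ by the classes coming from $\BQ[F]$ gives
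\begin{equation}\label{eq-extended}
 \ICS_{U_\alpha}\otimes\rmH^*(\rmB\Gm^{\dim F})_{\vir}\longrightarrow p_{\alpha,*}\ICS_{\CU_\alpha}.
\end{equation}

\subsection{Cohomological Hall induction}\label{ssec-hall}

The pullback of the tangent complex of $\CU$ to $\CU_\alpha$ is graded by $F^\vee$. For $\chi\neq0$, let $m_\chi$ be the virtual rank of its part of weight $\chi$. It can be computed at any point $[\phi]$, as the multiplicity of $\chi$ in $V$ minus its multiplicity in $\Fg$, weights being pulled back along $\phi$. Almost symmetry gives $m_\chi=m_{-\chi}$.

The non-zero weights of the tangent complex cut $F$ into open \emph{chambers}. For a chamber $\sigma$, define a non-zero rational function on $F$ by
\[
 k_\sigma=\prod_{\chi|_\sigma<0}\chi^{m_\chi}.
\]
Let $d(\sigma,\sigma')$ be the sum of the $m_\chi$ with $\chi|_\sigma<0<\chi|_{\sigma'}$, so that $k_{\sigma'}=(-1)^{d(\sigma,\sigma')}k_\sigma$. The \emph{cotangent sign representation} is $\sgn_\alpha(a)=(-1)^{d(\sigma,a\sigma)}$. As $\Aut(\alpha)$ preserves the numbers $m_\chi$, we have
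\begin{equation}\label{eq-sign}
 k_\sigma\circ a^{-1}=k_{a\sigma}=\sgn_\alpha(a)\,k_\sigma\qquad\text{for all }a\in\Aut(\alpha).
\end{equation}

A chamber also determines a stack of filtrations $\CU_\sigma^+$ and a correspondence
\[
 \CU_\alpha\xleftarrow{\ \gr_\sigma\ }\CU_\sigma^+\xrightarrow{\ \ev_\sigma\ }\CU.
\]
By (L2), its local model at $[\phi]$ is $V^\phi/L_\phi\leftarrow V^{\lambda\geq0}/P_\lambda\to V/G$, with $\lambda\in\phi(\sigma)$ general. Thus $\gr_\sigma$ is smooth and $\ev_\sigma$ is proper. Pullback followed by Gysin pushforward defines the \emph{Hall induction}
\begin{equation}\label{eq-hall}
 g_{\alpha,*}p_{\alpha,*}\ICS_{\CU_\alpha}\longrightarrow p_*\ICS_{\CU}.
\end{equation}
No shift appears, since $2\dim\CU_\sigma^+=\dim\CU+\dim\CU_\alpha$ by almost symmetry.

The stalk at $x$ of the source of \eqref{eq-hall} is a direct sum over the fibre \eqref{eq-fibre}. On the summand of a point $[\phi]\in U_\alpha^\circ$, the Hall induction is
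\begin{equation}\label{eq-shuffle}
 \BQ[\Ft]\longrightarrow\BQ[\Ft]^W,\qquad u\longmapsto\sum_{w\in W}\bigl(u\cdot(k_\sigma\circ\phi^{-1})\bigr)\circ w^{-1}.
\end{equation}
Indeed, by the proof of Lemma~\ref{lem-pure} it is the pushforward in cohomology along $V^{\lambda\geq0}/P_\lambda\to V/P_\lambda\to V/G$. The first arrow multiplies by the product of the weights of $V^{\lambda<0}$. The second integrates over $G/P_\lambda$. The $T$-fixed points of $G/P_\lambda$ form a free $W$-orbit, and the tangent space at the base point is $\Fg^{\lambda<0}$. So \eqref{eq-shuffle} is the localization formula \cite{AB84}.

\subsection{Cohomological PBW map}

For each relevant face $(F,\alpha)$, up to isomorphism, choose a chamber and a global equivariant parameter, and put
\[
 \CS_\alpha=\bigl(g_{\alpha,*}\ICS_{U_\alpha}\otimes\rmH^*(\rmB\Gm^{\dim F})_{\vir}\otimes\sgn_\alpha\bigr)^{\Aut(\alpha)},\qquad Z_\alpha=g_\alpha(U_\alpha).
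\]
The group $\Aut(\alpha)$ acts on the first two factors through its actions on $U_\alpha$ and on $F$. Apply $g_{\alpha,*}$ to \eqref{eq-extended}, compose with \eqref{eq-hall}, and restrict to the summand $\CS_\alpha$. The sum of these morphisms is the PBW map $\Psi\colon\bigoplus_\alpha\CS_\alpha\to p_*\ICS_{\CU}$ of \eqref{eq-main}.

Direct image along a finite morphism preserves purity and commutes with intermediate extension. Hence $\CS_\alpha$ is a direct sum of shifted simple perverse sheaves, \emph{each with support exactly $Z_\alpha$}.

\section{Proof of the BPS decomposition theorem}\label{sec-proof}

The main ingredient is the following statement about representations. It is proved in Section~\ref{sec-divisibility}.

\begin{proposition}\label{prop-divisibility}
Let $V$ be an almost symmetric representation of a reductive group $G$, with nullcone $\CN=\pi^{-1}(0)$. Choose $\lambda\in\Ft$ on which no root and no non-zero weight of $V$ vanishes, and put
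\[
 k=\frac{\text{product of the weights of }V^{\lambda<0}}{\text{product of the weights of }\Fg^{\lambda<0}}.
\]
Let $\Omega\subset V$ be a $G$-stable analytic open neighbourhood of $0$. If $f\in\rmH^*_G$ maps to zero in $\rmH^*_G(\Omega\setminus(V^G+\CN))$, then $f/k$ is a polynomial on $\Ft$.
\end{proposition}

We deduce Theorem~\ref{thm-main} from it. For an irreducible closed subset $i\colon Z\hookrightarrow U$, a point $x\in Z$ and a complex $E$ on $U$, put
\[
 \rmI_{Z,x}(E)=\operatorname{Im}\bigl((i^!E)_x\to E_x\bigr).
\]
By the localization triangle, this is the space of germs at $x$ which vanish on $D\setminus Z$ for some analytic neighbourhood $D$ of $x$. If $E$ is semisimple and $x$ is very general, it is the stalk of the part of $E$ with support exactly $Z$ (Lemma~\ref{lem-supports}(1)). The source and the target of $\Psi$ are semisimple. By Lemma~\ref{lem-supports}(2), it is therefore enough to fix $Z$ and show that
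\begin{equation}\label{eq-goal}
 \Psi_x\colon\bigoplus_{\beta\,:\,Z_\beta=Z}(\CS_\beta)_x\longrightarrow\rmI\coloneqq\rmI_{Z,x}(p_*\BQ_{\CU})
\end{equation}
is bijective for very general $x\in Z$. We may assume that $x$ has the following two properties.
\begin{enumerate}
 \item[(a)] The pair $(\dim G_z,\#\pi_0(G_z))$, for $z\in Z$, attains its lexicographic minimum at $z=x$.
 \item[(b)] For each relevant $\beta$ with $Z_\beta=Z$, the fibre $g_\beta^{-1}(x)$ lies in the smooth locus of $U_\beta^\circ$.
\end{enumerate}
Both hold on a dense open subset of $Z$: the first by (L1), and the second because $g_\beta$ is finite.

We use the notation of \S\ref{ssec-faces} at $x$, and write $\alpha=\alpha_x$. By (b) and \eqref{eq-bijective}, every $\beta$ occurring in \eqref{eq-goal} is isomorphic to $\alpha$. So the source of \eqref{eq-goal} is $(\CS_\alpha)_x$ if $Z=Z_\alpha$, and is zero otherwise.

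A point of $Z$ near $x$ corresponds to a closed orbit $Gv\subset V$. By (a), the subgroup $G_v\subset G$ is all of $G$. Hence, near $x$,
\begin{equation}\label{eq-inclusions}
 Z\subset\pi(V^G)\subset\pi(V^T)\subset Z_\alpha.
\end{equation}
As $Z$ is irreducible, $Z\subset Z_\alpha$ holds globally. By Lemma~\ref{lem-pure}, the target of \eqref{eq-goal} is
\begin{equation}\label{eq-I}
 \rmI=\bigl\{f\in\BQ[\Ft]^W\ \big|\ f\text{ maps to zero in }\rmH^*_G\bigl(\pi^{-1}(D\setminus Z)\bigr)\text{ for some small open }D\ni x\bigr\}.
\end{equation}

\medskip\noindent\emph{The case $Z\neq Z_\alpha$.}
Here $g_\alpha^{-1}(Z)$ is a proper closed subset of the irreducible space $U_\alpha$, so it contains no analytic neighbourhood of $[\id]$. The local model of $U_\alpha$ at $[\id]$ is $V^T\cms\rmZ_G(T)$. Hence every set $\pi^{-1}(D\setminus Z)$ contains a point fixed by $T$. Restriction to this point is the inclusion $\rmH^*_G\subset\rmH^*_T$, so $\rmI=0$. Both sides of \eqref{eq-goal} vanish.

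\medskip\noindent\emph{The case $Z=Z_\alpha$.}
Write $A=\Aut(\alpha)$ and $k=k_\sigma$, where $\sigma\subset\Ft$ is the chosen chamber. By \eqref{eq-fibre} we have $g_\alpha^{-1}(x)=W\backslash A$. By (b), a germ at $x$ of $g_{\alpha,*}\ICS_{U_\alpha}\otimes\BQ[\Ft]$ is thus a family of polynomials $(f_a)_{a\in A}$ with $f_{wa}=f_a$ for $w\in W$. It lies in $(\CS_\alpha)_x$ if and only if
\[
 f_a=\sgn_\alpha(a)\,h\circ a\quad\text{for all }a\in A,\qquad\text{where }h=f_{\id}.
\]
This identifies
\begin{equation}\label{eq-source}
 (\CS_\alpha)_x=\bigl\{h\in\BQ[\Ft]\ \big|\ h\circ w=\sgn_\alpha(w)\,h\text{ for all }w\in W\bigr\}.
\end{equation}
Now \eqref{eq-parameter}, \eqref{eq-shuffle} and \eqref{eq-sign} give
\begin{equation}\label{eq-multiplication}
 \Psi_x(h)=\sum_{[a]\in W\backslash A}\ \sum_{w\in W}(f_a k)\circ(wa)^{-1}
 =\sum_{a\in A}(f_a k)\circ a^{-1}
 =\#A\cdot k\,h.
\end{equation}
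Since $k\neq0$, the map \eqref{eq-goal} is injective.

Conversely, let $f\in\rmI$. We have $\pi^{-1}(\pi(V^G))=V^G+\CN$, as one sees by splitting off $V^G$ from $V$. By \eqref{eq-inclusions} and \eqref{eq-I}, the class $f$ vanishes on $\pi^{-1}(D)\setminus(V^G+\CN)$ for small $D$. Proposition~\ref{prop-divisibility}, with $\lambda\in\sigma$, shows that $f/k$ is a polynomial. It belongs to \eqref{eq-source}, because $f$ is $W$-invariant and $k$ satisfies \eqref{eq-sign}. By \eqref{eq-multiplication}, the map \eqref{eq-goal} is surjective. Theorem~\ref{thm-main} follows. \qed

\section{Divisibility of classes supported on the nullcone}\label{sec-divisibility}

It remains to prove Proposition~\ref{prop-divisibility}. Let $\chi$ be a primitive character of $T$. Let $V_+$ (resp.\ $V_-$) be the sum of the weight spaces of $V$ whose weight is a positive (resp.\ negative) multiple of $\chi$, and define $\Fg_\pm$ likewise. Then $\dim\Fg_+=\dim\Fg_-$, and almost symmetry gives $\dim V_+=\dim V_-$. So the exponent of $\chi$ in the factorization of $k$ is
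\[
 n=\dim V_+-\dim\Fg_+.
\]
As $k$ is a product of powers of linear forms, it suffices to show that $\chi^n$ divides $f$ in $\BQ[\Ft]$ whenever $n>0$.

Consider the subtorus $S=\ker\chi$ and its centralizer $L=\rmZ_G(S)$. We have
\[
 V^S=V^T\oplus V_+\oplus V_-,\qquad\operatorname{Lie}L=\operatorname{Lie}T\oplus\Fg_+\oplus\Fg_-.
\]
By (L3), the intersection $\CN\cap V^S$ is the nullcone of $L$ acting on $V^S$. The subspace of $V^S$ contracted to $0$ by a cocharacter of $T$ is $V_+$, $V_-$ or $0$. Hence the Hilbert--Mumford criterion gives
\[
 \CN\cap V^S=L\cdot V_+\cup L\cdot V_-.
\]
The subspace $V_\pm$ is stable under the connected subgroup of $L$ with Lie algebra $\operatorname{Lie}T\oplus\Fg_\pm$, which has codimension $\dim\Fg_+$. So $\dim(\CN\cap V^S)\leq\dim V_++\dim\Fg_+$. Since $V^G\subset V^T$, the closed subvariety
\[
 Y=(V^G+\CN)\cap V^S=V^G+(\CN\cap V^S)
\]
has codimension at least $n$ in $V^S$.

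Write $T=S\times\Gm$, with $\chi$ the second projection, and put $\Omega^S=\Omega\cap V^S$. By the bound on the codimension, the restriction
\[
 \rmH^{2j}_{\Gm}(\Omega^S)\longrightarrow\rmH^{2j}_{\Gm}(\Omega^S\setminus Y)
\]
is injective for $j<n$. The class $\chi^j$ is non-zero on $\Omega^S$, which contains the fixed point $0$. Thus $\chi^j$ is non-zero on $\Omega^S\setminus Y$ for $j<n$.

Finally, expand $f=\sum_jf_j\chi^j$ with $f_j\in\rmH^*_S$. Since $S$ acts trivially on $\Omega^S$, we have
\[
 \rmH^*_T(\Omega^S\setminus Y)=\rmH^*_S\otimes\rmH^*_{\Gm}(\Omega^S\setminus Y).
\]
By hypothesis, $\sum_jf_j\otimes\chi^j$ vanishes in this ring. The classes $\chi^j$ have distinct degrees, so $f_j=0$ for $j<n$. Hence $\chi^n$ divides $f$. \qed

\begin{example}
Let $G=\mathrm{SL}_2$ and $V=(\BC^2)^{\oplus m}$ with $m\geq2$. For odd $m$, this representation is symmetric but not orthogonal. We have $\rmH^*_G=\BQ[z^2]$, and $k$ is a scalar multiple of $z^{m-1}$. For $Z=\{0\}$, the proof shows that $\rmI$ is the ideal generated by $z^{2\lfloor m/2\rfloor}$. The only other support is $V\cms G$ itself. Its intersection cohomology is therefore $\BQ[z^2]/(z^{2\lfloor m/2\rfloor})$, up to a shift. This agrees with the primitive cohomology of the Grassmannian $\mathrm{Gr}(2,m)$, over which $V\cms G$ is the affine cone.
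\end{example}

\section{Applications: smallness and weakly symmetric stacks}

\subsection{Smallness}

In \cite{BDIKP25,HK25} the BPS sheaf is defined as a perverse cohomology sheaf. The following statement, due to \cite[\S7.2]{BDIKP25}, is needed there before $\Psi$ can be defined. Here it is a consequence of the theorem.

\begin{corollary}\label{cor-small}
Let $\CU$ be as in Theorem~\ref{thm-main}, and let $(F,\alpha)$ be a non-degenerate face. Then $\pH^i(p_{\alpha,*}\ICS_{\CU_\alpha})=0$ for $i<\dim F$, and
\[
 \pH^0\bigl(p_{\alpha,*}\ICS_{\CU_\alpha}\otimes\SL^{-\dim F/2}\bigr)\cong\ICS^\circ_{U_\alpha}.
\]
\end{corollary}

\begin{proof}
The stack $\CU_\alpha$ inherits Assumptions~\ref{assumptions}. Indeed, it is affine over $\CU$, and its local models $V^\phi/L_\phi$ are almost symmetric. If $(F',\beta)$ is a non-degenerate face of $\CU_\alpha$, then $(\CU_\alpha)_\beta=\CU_\gamma$ for a non-degenerate face $\gamma$ of $\CU$, defined on a quotient of $F\oplus F'$ into which $F'$ embeds. A parameter for $\gamma$ then contains a parameter for $\beta$.

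Apply Theorem~\ref{thm-main} to $\CU_\alpha$. The term of a relevant face $(F',\beta)$ lies in perverse degrees $\geq\dim F'$. By \eqref{eq-bijective}, $\beta$ is the face given by the maximal torus $T\subset L_\phi$ at some point $[\phi]\in U_\alpha$. So $\dim F'=\dim T\geq\dim F$, which proves the first claim. If equality holds, then $\phi$ is bijective, so $\alpha$ is relevant. Moreover $T$ then acts trivially on $V^\phi$, so $Z_\beta=U_\alpha$. Thus the part of perverse degree $\dim F$ vanishes unless $\alpha$ is relevant, and in that case all its summands have full support. These were identified in \S\ref{ssec-relevant}.
\end{proof}

In particular, $\iota_\alpha$ is the canonical morphism from the lowest perverse cohomology. So $\Psi$ is exactly the PBW map of \cite[\S2.5]{HK25}, and the consequences drawn in \cite[\S\S5--6]{HK25} for shifted symplectic stacks follow as explained there.

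\subsection{Weakly symmetric stacks}

As in \cite{Hen24a}, call a representation \emph{weakly symmetric} if $\dim V_+=\dim V_-$ for every primitive character $\chi$, in the notation of Section~\ref{sec-divisibility}.

\begin{corollary}
Theorem~\ref{thm-main} remains true if the tangent spaces of $\CU$ at closed points are only assumed to be weakly symmetric.
\end{corollary}

\begin{proof}
Section~\ref{sec-divisibility} uses only weak symmetry, and the only other use of symmetry is in \S\ref{ssec-hall}. There, the sums of the $m_\chi$ over two opposite rays are still equal. This gives $2\dim\CU_\sigma^+=\dim\CU+\dim\CU_\alpha$. It also shows that $k_\sigma\circ a^{-1}=k_{a\sigma}$ is the product of $k_\sigma$ with a rational number of sign $(-1)^{d(\sigma,a\sigma)}$. For relevant $\alpha$ the element $a$ has finite order, so this number is $\pm1$ and \eqref{eq-sign} holds.
\end{proof}

\appendix

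\section{A lemma on semisimple complexes}

Let $U$ be an algebraic space of finite type. We call a constructible complex on $U$ \emph{semisimple} if it is bounded below and is a direct sum of shifted simple perverse sheaves, finitely many in each perverse degree. The following is a form of the method of \cite{dCM05}. The functor $\rmI_{Z,x}$ was defined in Section~\ref{sec-proof}.

\begin{lemma}\label{lem-supports}
\leavevmode
\begin{enumerate}
 \item Let $P$ be a simple perverse sheaf with support $Y$, let $Z\subset U$ be irreducible and closed, and let $x\in Z$ be general. Then $\rmI_{Z,x}(P)=P_x$ if $Y=Z$, and $\rmI_{Z,x}(P)=0$ otherwise.
 \item Let $\psi\colon E_1\to E_2$ be a morphism of semisimple complexes. If $\rmI_{Z,x}(\psi)$ is bijective for every irreducible closed $Z\subset U$ and very general $x\in Z$, then $\psi$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
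(1) If $Y=Z$, then $i^!P=i^*P$. If $Z\not\subset Y$, then $P_x=0$. If $Z\subsetneq Y$, the support conditions for an intermediate extension \cite[\S2.1]{BBD82} place $P_x$ in degrees $<-\dim Z$ and $(i^!P)_x$ in degrees $>-\dim Z$. The map between them is then zero.

(2) Write $\pH^n(E_j)=\bigoplus_Z\pH^n(E_j)_Z$, grouping the simple summands by support. The morphism $\pH^n(\psi)$ preserves this decomposition. On a dense open subset of $Z$, the sheaf $\pH^n(E_j)_Z$ is a local system placed in degree $-\dim Z$. There are countably many simple summands in total, so (1) applies to all of them at a very general $x\in Z$. It identifies the part of $\rmI_{Z,x}(\psi)$ of degree $n-\dim Z$ with the stalk at $x$ of
\[
 \pH^n(\psi)_Z\colon\pH^n(E_1)_Z\longrightarrow\pH^n(E_2)_Z.
\]
This morphism is the intermediate extension of a morphism of local systems, which is bijective on one stalk and hence invertible. So every $\pH^n(\psi)$ is an isomorphism, and so is $\psi$.
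\end{proof}

\end{document}
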